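\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\Vd}{V^{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddt}{\frac{\d}{\d t}}

\begin{document}

\title[Optimal data for the irreversible Allen-Cahn equation]{Optimal initial data and exact smoothing effect for the strongly irreversible Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the initial data for which the Cauchy-Dirichlet problem for $u_t=(\Delta u-u^3+\kappa u)_+$ is solvable, in every dimension. A weak solution exists if and only if the datum is a decreasing limit of functions of finite energy, and all weak solutions are classified by their initial traces. They satisfy $u_t\le C(\kappa+1/t)^{3/2}$ with $C$ independent of the datum and the domain. The part of the datum that is not smoothed is a measure computed from stationary obstacle problems, and a strong solution exists if and only if this measure is absolutely continuous. Finally, for $q\le p$, uniqueness holds for pointwise solutions with $u_t\in L^p$ and $\Delta u,u^3\in L^q$ if and only if $1/p+1/q\le1$. These results sharpen the well-posedness and smoothing theorem of Akagi and Efendiev.
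\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:I}

Cracks in a solid do not heal, so phase-field models of damage require the phase variable to be monotone in time. A common way to build this into a diffusion equation is to keep only the positive part of the driving force. Diffusion can then fill a well of the initial profile, but it cannot lower a peak. It is no longer clear which initial states can be evolved at all, or which of their singularities disappear.

We answer these questions for the problem
\begin{gather}
u_t=\big(\Delta u-W'(u)\big)_+\quad\text{in } Q:=\Omega\times(0,\infty),\label{iAC}\\
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,\notag
\end{gather}
which we call (P). Here $\Omega\subset\mathbb R^N$ is a smooth bounded domain, $N\ge1$ is arbitrary, and $W(u)=u^4/4-\kappa u^2/2$ with $\kappa>0$. In terms of the multiplier $\eta=-(\Delta u-W'(u))_-$, equation \eqref{iAC} reads
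\[
u_t+\eta-\Delta u+W'(u)=0,\qquad u_t\ge0,\quad \eta\le0,\quad \eta u_t=0.
\]

The basic result on (P) is due to Akagi and Efendiev \cite[Theorem 3.2]{AE}. For $u_0$ in the $L^2$-closure of
\[
D_r:=\big\{v\in H^2(\Omega)\cap H^1_0(\Omega)\cap L^6(\Omega):\|(\Delta v-W'(v))_-\|_2^2\le r\big\},
\]
they construct a solution with $u(t)\in D_r$ for all $t>0$. They prove uniqueness and continuous dependence for $H^1_0$ data, in classes of solutions that are regular up to $t=0$, when $N\le4$ or the solutions are bounded. Their condition on $u_0$ is a one-sided bound on two derivatives, and it excludes even some Lipschitz data.

Our aim is to replace these sufficient conditions by necessary and sufficient ones. We find all data for which (P) has a weak solution. They need not be integrable and may equal $-\infty$. For each such datum we prove
\[
-\sigma_{M(t)}\le\Delta u(t)-W'(u(t))\le M(t),\qquad M(t)=C_N(\kappa+1/t)^{3/2},
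\]
for the least solution $u$, where the measures $\sigma_M$ are obtained from $u_0$ by solving elliptic obstacle problems. The exponent $3/2$ is optimal. The lower bound is exact as $t\to0$, in the sense that $-\eta(t)$ increases to $\sup_M\sigma_M$. This decides when the equation is solved pointwise. We also find the precise integrability under which pointwise solutions are unique.

Section \ref{S:prev} reviews earlier work, and Section \ref{S:main} states the main theorems. Section \ref{S:cp} derives a comparison principle from the energy inequality. In Section \ref{S:ref} we use it to put weak solutions in one-to-one correspondence with obstacle problems. Section \ref{S:sm} establishes the smoothing effect and the criteria for solvability, and Section \ref{S:cd} deduces continuous dependence. Non-uniqueness is proved in Section \ref{S:nu}, using oscillations constructed in Appendix \ref{S:A}.

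\medskip\noindent
{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the inner product of $H:=L^2(\Omega)$, and $v\wedge w:=\min\{v,w\}$. The Dirichlet heat semigroup is $e^{t\Delta}$, and $\lambda_1$ is the first Dirichlet eigenvalue. Set $V:=H^1_0(\Omega)\cap L^4(\Omega)$, $\|v\|_V:=\|\nabla v\|_2+\|v\|_4$, and
\begin{gather*}
\psi(v):=\tfrac12\|\nabla v\|_2^2+\tfrac14\|v\|_4^4,\qquad E(v):=\psi(v)-\tfrac\kappa2\|v\|_2^2,\\
Av:=E'(v)=-\Delta v+W'(v)\in V^*.
\end{gather*}
By uniform convexity, $v_n\to v$ weakly in $V$ and $\limsup E(v_n)\le E(v)$ imply $v_n\to v$ strongly. Non-negative test functions are dense in $V_+:=\{v\in V:v\ge0\}$, so the order of $V^*$ is that of distributions. A non-negative $\nu\in V^*$ is a Radon measure, and the density $\nu^{ac}$ of its absolutely continuous part satisfies
\begin{equation}\label{ac}
\int_\Omega\nu^{ac}\zeta\,\d x\le\la\nu,\zeta\ra\ \text{ for }\zeta\in V_+,\quad\text{with equality if }\nu\in L^1_{loc}(\Omega)
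\end{equation}
(cf.~\cite{BB}). Indeed, take test functions $0\le\zeta_n\to\zeta$ in $V$. Fatou's lemma gives the inequality, and applying the inequality to $|\zeta_n-\zeta|$ gives the case of equality. Finally, let
\[
\X:=W^{1,2}_{loc}((0,\infty);H)\cap L^\infty_{loc}((0,\infty);V).
\]
Each $u\in\X$ is weakly continuous in $V$. We put
\[
\mu_u:=u_t+Au,\qquad\delta_hu(t):=u(t)-u(t-h).
\]

\section{Earlier work on irreversible equations}\label{S:prev}

\subsection{Strong solutions}
Akagi and Kimura \cite{AK} treat $u_t=(\Delta u+f)_+$ for $H^2$ data; see also \cite{GS}. Besides the theorem quoted above, the paper \cite{AE} contains two ideas on which we build. For the solutions constructed there, $|\eta|$ decreases in time, and $u$ solves the parabolic obstacle problem with obstacle $u_0$. Later papers study traveling waves and regularity on the line \cite{AKN} and the stability of equilibria \cite{AE2}.

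\subsection{Weak solutions}
Kimura and Negri \cite{KN} consider quadratic energies and $H^1_0$ data. They define weak solutions by an energy inequality, read the positive part in the sense of measures, and prove existence, uniqueness and, for autonomous problems, equivalence with the obstacle problem. They show that uniqueness fails in the measure formulation if the energy inequality is dropped. They also remark that existence extends to double-well energies, for which they leave uniqueness open. Our definition of weak solution adapts theirs, with no regularity required at $t=0$.

\subsection{Methods from other fields}
Lemma \ref{L:contact} is an inequality of Lewy-Stampacchia type \cite{LS}. Our obstacle sets are the unilateral convex sets of Attouch and Picard \cite{AP}. Universal bounds and initial traces are classical for the heat equation with absorption \cite{BF,MV}. Section \ref{S:nu} uses convex integration \cite{MS} with unbounded laminates, an idea of Faraco \cite{F} developed in \cite{AFS,CT}. For related questions on the $L^p$ theory of linear parabolic equations, see \cite{Kr,DL}.

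\section{Existence of solutions and smoothing effect}\label{S:main}

\begin{definition}\label{D:sol}
A function $u\in\X$ is a \emph{supersolution} if $u_t\ge0$ and $\mu_u\ge0$ for a.e.~$t$. It is a \emph{weak solution} if in addition
\begin{equation}\label{ei}
\ddt E(u)+\|u_t\|_2^2\le0\quad\text{as distributions on }(0,\infty).
\end{equation}
A \emph{strong solution} is a weak solution with $\Delta u\in L^1_{loc}(Q)$. In each case the \emph{initial datum} is the a.e.~decreasing limit $u_0:=\lim_{t\searrow0}u(t)$, with values in $[-\infty,\infty)$.
\end{definition}

If $u_0\in H$, then $u(t)\to u_0$ in $H$ by dominated convergence. Theorem \ref{T:ref} shows that weak solutions satisfy \eqref{iAC} in the sense of measures, with $\mu_u=-\eta$. Hence strong solutions satisfy it a.e. The next notion does not involve \eqref{ei}.

\begin{definition}\label{D:pq}
Let $1\le q\le p\le\infty$. A \emph{pointwise solution of type $(p,q)$} is a function $u\in L^\infty_{loc}((0,\infty);V)$ that satisfies \eqref{iAC} a.e.~and, for all $0<\delta<T<\infty$,
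\[
u_t\in L^p(\Omega\times(\delta,T)),\qquad\Delta u,\ W'(u)\in L^q(\Omega\times(\delta,T)).
\]
\end{definition}

The restriction $q\le p$ loses nothing, by \eqref{iAC}. The \emph{$L^2$-solutions} of \cite[Definition 3.1]{AE} are the pointwise solutions of type $(2,2)$ in $C([0,\infty);H)\cap C((0,\infty);V)$ with $\eta\in L^\infty(0,\infty;H)$.

Let $\Vd$ be the set of functions $\Omega\to[-\infty,\infty)$ that are a.e.~limits of non-increasing sequences in $V$. For $u_0\in\Vd$ set
\[
K(u_0):=\{v\in V:v\ge u_0\text{ a.e.}\}.
\]
For $M\ge\kappa^{3/2}$ there is a least $v\in K(u_0)$ with $-\Delta v+v^3\ge-M$ (Lemma \ref{L:env}). We denote it by $P_M$ and define
\begin{equation}\label{sigma}
\sigma_M[u_0]:=\big(\Delta P_M-W'(P_M)\big)_-,\qquad\sigma[u_0]:=\sup_{M\ge\kappa^{3/2}}\sigma_M[u_0].
\end{equation}
Each $\sigma_M[u_0]$ is a Radon measure. The supremum is taken among Borel measures and need not be locally finite. These objects involve only stationary problems. We also set
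\[
M(t):=2^{4+N/2}(\kappa+1/t)^{3/2},\qquad Y(t):=(4\kappa+2/t)^{1/2}.
\]

\begin{theorem}[Solvability and smoothing effect]\label{T:main}
Let $u_0:\Omega\to[-\infty,\infty)$ be measurable.
\begin{enumerate}
\item[(i)] {\rm (P)} has a weak solution if and only if $u_0\in\Vd$. In that case it has a continuum of weak solutions, and a least one, denoted by $S_tu_0$. If $u_0\in V$, then $S_tu_0$ belongs to $C([0,\infty);V)$ and is the only weak solution that stays bounded in $V$ as $t\to0$.
\item[(ii)] For $u_0\in\Vd$, the solution $u(t)=S_tu_0$ satisfies
\[
u(t)\ge-Y(t),\qquad-\sigma_{M(t)}[u_0]\le\Delta u(t)-W'(u(t))\le M(t)
\]
for all $t$ in a set of full measure. Along this set,
\[
\big(\Delta u(t)-W'(u(t))\big)_-\nearrow\sigma[u_0]\quad\text{as }t\searrow0.
\]
\item[(iii)] {\rm (P)} has a strong solution if and only if $u_0\in\Vd$ and $\sigma[u_0]$ is absolutely continuous. It is then unique and equals $S_tu_0$, and
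\[
\|\eta\|_{L^\infty(0,\infty;L^q(\Omega))}=\|\sigma[u_0]\|_q\in[0,\infty]\quad\text{for }1\le q\le\infty.
\]
\item[(iv)] {\rm (P)} has an $L^2$-solution if and only if $u_0\in\Vd\cap H$ and $\sigma[u_0]\in H$. It is then unique. Moreover,
\[
\overline{D_r}^{L^2}=\big\{u_0\in\Vd\cap H:\sigma[u_0]\in H,\ \|\sigma[u_0]\|_2^2\le r\big\}.
\]
\item[(v)] If $u_0\in V$ and $\Delta u_0$ is a Radon measure, then $\sigma[u_0]=(\Delta u_0-W'(u_0))_-$. Hence a strong solution exists if and only if the singular part of $\Delta u_0$ is non-negative.
\end{enumerate}
\end{theorem}

\begin{theorem}[Threshold for uniqueness]\label{T:pq}
Let $1\le q\le p\le\infty$.
\begin{enumerate}
\item[(i)] If $1/p+1/q\le1$, every pointwise solution of type $(p,q)$ is a strong solution, and so it is determined by its initial datum.
\item[(ii)] If $1/p+1/q>1$, then for every $u_0\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$, {\rm (P)} has infinitely many pointwise solutions of type $(p,q)$. They can be chosen in $C([0,\infty);C^1(\overline\Omega))$, with the integrability of Definition \ref{D:pq} holding also for $\delta=0$.
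\end{enumerate}
\end{theorem}

In particular, the exponent $2$ in the framework of \cite{AE} cannot be lowered, even for $N=1$ and $u_0=0$.

\begin{remark}[Examples]
Let $\Omega=(-1,1)$.
\begin{enumerate}
\item[(a)] For $u_0\equiv1$ there is no weak solution, since $K(u_0)=\emptyset$.
\item[(b)] For $u_0=1-|x|$ there are weak solutions but no strong one. By (ii) and (v), the corner of $S_tu_0$ at $0$ survives for a positive time.
\item[(c)] For $u_0=|x|^{1/2}-1$ there is a strong solution with $u(t)\in W^{2,\infty}(\Omega)$ for $t>0$. Indeed, (ii) bounds $u_{xx}(s)$ from above for a.e.~$s$, which forces $u(0,s)>-1$. Hence $u(s)\ge v:=\max\{u_0,\vep-1\}$ for some $\vep\in(0,1)$. As $v''$ is bounded below, Lemma \ref{L:star} shows that $\eta$ is bounded for $t>s$. However, $u_0$ lies in no $\overline{D_r}^{L^2}$. Otherwise, letting $t\to0$ in $Au(t)\le\sigma[u_0]$ would bound $|x|^{-3/2}$ by an $L^2$ function.
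\end{enumerate}
\end{remark}

\begin{remark}[Scope of the criteria]
Part (iii) characterizes the data for which $\eta$ is a function, and those for which it is bounded in $L^q(\Omega)$ uniformly in time. For the intermediate property that $\eta(t)\in L^q(\Omega)$ for a.e.~$t>0$, part (ii) gives the sufficient condition $\sigma_M[u_0]\in L^q(\Omega)$ for all $M$. We do not claim that it is necessary.
\end{remark}

\section{Energy inequality and comparison principle}\label{S:cp}

\begin{lemma}\label{L:chain}
If $1/p+1/q\le1$, a pointwise solution of type $(p,q)$ is a strong solution.
\end{lemma}

\begin{proof}
We may assume $q<\infty$. Since $p\ge2$, we have $u\in\X$, and $u$ is a supersolution by \eqref{iAC}. For $\vep>0$ and $0<s<t$,
\[
\tfrac12\|\nabla e^{\vep\Delta}u(t)\|_2^2-\tfrac12\|\nabla e^{\vep\Delta}u(s)\|_2^2=-\int_s^t\!\!\int_\Omega u_t\,e^{2\vep\Delta}\Delta u.
\]
We can let $\vep\to0$, because $e^{2\vep\Delta}\Delta u\to\Delta u$ in $L^q(\Omega\times(s,t))$. Since $W'(u)u_t$ is integrable, the chain rule in $t$ for a.e.~$x$ also applies to $\int_\Omega W(u)$. Thus
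\[
E(u(t))-E(u(s))=-\int_s^t\!\!\int_\Omega u_t\big(\Delta u-W'(u)\big)=-\int_s^t\|u_t\|_2^2.\qedhere
\]
\end{proof}

For a weak solution, the pairing $\la\mu_u,u_t\ra$ is not defined a priori. The following statement replaces the relation $\eta u_t=0$.

\begin{lemma}\label{L:compl}
If $u$ is a weak solution, then $h^{-1}\la\mu_u,\delta_hu\ra\to0$ in $L^1_{loc}(0,\infty)$ as $h\searrow0$.
\end{lemma}

\begin{proof}
For real $a,b$ we have
\[
\tfrac14b^4-\tfrac14a^4-a^3(b-a)=\tfrac14(b-a)^2(b^2+2ab+3a^2)\ge\tfrac18(b^3-a^3)(b-a).
\]
Hence $\psi(w)-\psi(v)\ge\la\frac78\psi'(v)+\frac18\psi'(w),w-v\ra$ on $V$. Take $v=u(t-h)$ and $w=u(t)$, and write $\psi'(u)=\mu_u-g$ with $g=u_t-\kappa u$. Since $\mu_u\ge0$ and $\delta_hu\ge0$,
\[
0\le\tfrac18\la\mu_u(t),\delta_hu(t)\ra\le\delta_h\psi(u)(t)+\big(\tfrac78g(t-h)+\tfrac18g(t),\delta_hu(t)\big).
\]
Multiply by $\chi(t)/h$, where $0\le\chi\in C_c^\infty(0,\infty)$, and integrate. The right side tends to $\int(-\chi'E(u)+\chi\|u_t\|_2^2)\,\d t$, which is non-positive by \eqref{ei}.
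\end{proof}

\begin{lemma}\label{L:contact}
Let $0\le y\in H^1_0(\Omega)$ and $0\le\nu\in V^*$ satisfy $\la\nu,y\wedge1\ra=0$. Suppose that $\nu\le-\Delta y+\rho+G$ as distributions, where $\rho\ge0$ is a Radon measure and $G\in L^1(\Omega)$. Then $\nu\le\rho+G\mathbf 1_{\{y=0\}}$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\Omega)$ and $\theta=(1-y/\vep)_+$ with $0<\vep<1$. Since $0\le\zeta(1-\theta)\le C_\vep(y\wedge1)$, we have $\la\nu,\zeta\ra=\la\nu,\zeta\theta\ra$. Test the hypothesis with $\zeta$ times a mollification of $\theta$, and use $0\le\theta\le1$ and $\nabla y\cdot\nabla\theta\le0$. This gives
\[
\la\nu,\zeta\ra\le\int_\Omega\theta\,\nabla y\cdot\nabla\zeta+\int_\Omega\zeta\,\d\rho+\int_\Omega G\zeta\theta.
\]
As $\vep\to0$, $\theta$ tends to $\mathbf 1_{\{y=0\}}$, and $\nabla y=0$ a.e.~on $\{y=0\}$.
\end{proof}

\begin{proposition}[Comparison principle]\label{P:cp}
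Let $u$ be a weak solution and $v$ a supersolution. If $u(t)-v(t)\to0$ in $H^1_0(\Omega)$ as $t\to0$ outside a null set of times, then $u\le v$.
\end{proposition}

\begin{proof}
For $w\in H^1_0(\Omega)$ put
\[
\Phi(w):=\min\big\{\tfrac12\|\nabla z\|_2^2:z\in H^1_0(\Omega),\ z\ge w\big\}.
\]
This functional is convex and continuous. The minimizer $z$ is non-negative, because $z_+$ is a competitor. So
\[
\lambda_1\|w_+\|_2^2\le2\Phi(w)\le\|\nabla w\|_2^2.
\]
The variational inequality for $z$ shows that $\nu:=-\Delta z\ge0$ and $\la\nu,z-w\ra=0$. If $z'$ is the minimizer for another function $w'$, it follows that
\begin{equation}\label{subgr}
\Phi(w)-\Phi(w')\le\la\nu,z-z'\ra\le\la\nu,w-w'\ra.
\end{equation}

Now let $w=u(t)-v(t)$ and $y=z-w$. Since $\mu_v\ge0$,
\[
\nu\le-\Delta y+\mu_u+\kappa w-w_t-(u^3-v^3).
\]
On $\{y=0\}$ we have $w=z\ge0$, hence $u^3\ge v^3$. Lemma \ref{L:contact} yields $\nu\le\mu_u+(\kappa w_+-w_t)_+$. By \eqref{subgr} and $(\delta_hw)_+\le\delta_hu$,
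\[
\delta_h\Phi(w)\le\la\nu,(\delta_hw)_+\ra\le\la\mu_u,\delta_hu\ra+\big((\kappa w_+-w_t)_+,(\delta_hw)_+\big).
\]
Divide by $h$ and use Lemma \ref{L:compl}. In the sense of distributions,
\[
\ddt\Phi(w)\le\big((\kappa w_+-w_t)_+,(w_t)_+\big)\le\frac{\kappa^2}4\|w_+\|_2^2\le\frac{\kappa^2}{2\lambda_1}\Phi(w).
\]
Gronwall's lemma gives $\Phi(w)=0$ for a.e.~$t$, so $w\le0$.
\end{proof}

\section{Reformulation as an obstacle problem and initial traces}\label{S:ref}

\begin{definition}
An \emph{obstacle set} is a non-empty closed set $K\subset V$ such that $K+V_+\subset K$ and $v\wedge w\in K$ for all $v,w\in K$. The \emph{initial trace} $K_u$ of a weak solution $u$ is the closure in $V$ of $\bigcup_{s>0}K(u(s))$.
\end{definition}

Obstacle sets are convex, hence weakly closed. Both $K(u_0)$, for $u_0\in\Vd$, and $K_u$ are obstacle sets, since lattice operations are continuous in $V$. The obstacle problem for $K$ asks for $u\in\X$ such that, for a.e.~$t>0$,
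\begin{equation}\label{VI}
u(t)\in K,\qquad\la\mu_u(t),v-u(t)\ra\ge0\quad\text{for all }v\in K.
\end{equation}
This implies $\mu_u\ge0$.

\begin{theorem}[Classification of weak solutions]\label{T:ref}
The map $u\mapsto K_u$ is a bijection from the weak solutions onto the obstacle sets, and $u\le v$ if and only if $K_v\subset K_u$. The initial datum of $u$ is the greatest lower bound of $K_u$ in the a.e.~order. Each weak solution belongs to $C((0,\infty);V)$, solves \eqref{VI} with $K=K_u$, and satisfies, as measures and for a.e.~$t$,
\begin{equation}\label{jordan}
u_t=\big(\Delta u-W'(u)\big)_+,\qquad\mu_u=\big(\Delta u-W'(u)\big)_-.
\end{equation}
\end{theorem}

Problem \eqref{VI} is the inclusion $u_t+\partial(\psi+I_K)(u)\ni\kappa u$ in $H$, where $\psi+I_K$ equals $\psi$ on $K$ and $+\infty$ elsewhere. This functional is proper, convex and lower semicontinuous. We use the following standard facts \cite[Lemma 3.3, Theorem 3.6, Proposition 3.12]{Br}. For each $w$ in the $H$-closure of $K$, \eqref{VI} has a unique solution $u(t)=T^K_tw$ in $C([0,\infty);H)$ with $u(0)=w$. The maps $T^K_t$ form a semigroup and are $e^{\kappa t}$-Lipschitz in $H$. The energy is locally absolutely continuous on $(0,\infty)$, and on $[0,\infty)$ if $w\in K$, with derivative $-\|u_t\|_2^2$. Consequently $u$ is continuous in $V$ on the same interval.

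\begin{lemma}\label{L:cpVI}
Let $u$ solve \eqref{VI}, and let $v\in\X$ satisfy $\mu_v\ge0$ and $v(t)\in K$. If $(u(t)-v(t))_+\to0$ in $H$ as $t\to0$, then $u\le v$.
\end{lemma}

\begin{proof}
Put $y=(u-v)_+$. Testing \eqref{VI} with $u\wedge v$ gives $\la\mu_u-\mu_v,y\ra\le0$. Hence $\ddt\|y\|_2^2\le2\kappa\|y\|_2^2$.
\end{proof}

For $w\in V$, comparison with its time translates shows that $T^{K(w)}_tw$ is non-decreasing. It is therefore a weak solution in $C([0,\infty);V)$.

\begin{lemma}\label{L:KO}
Let $z\in\X$ satisfy $z_t-\Delta z+cz\le\kappa z$, where $c\in L^\infty_{loc}((0,\infty);H)$ and $c\ge z^2/4$. Then $z(t)\le Y(t)$. In particular, $u(t)\ge-Y(t)$ whenever $u\in\X$ and $\mu_u\ge0$.
\end{lemma}

\begin{proof}
One checks that $Y'+Y^3/4\ge\kappa Y$. Fix $s>0$ and test with $\zeta=(z(t)-Y(t-s))_+$ for $t>s$. This gives $\ddt\|\zeta\|_2^2\le2\kappa\|\zeta\|_2^2$. Since $\zeta\to0$ in $H$ as $t\searrow s$, we get $\zeta=0$. Let $s\to0$. For the last assertion take $z=-u$ and $c=u^2$.
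\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ref}]
\emph{Step 1: a weak solution $u$ solves \eqref{VI}.} By \eqref{ei}, $E(u(t))$ is non-increasing on a set $\T$ of full measure. Fix $s\in\T$. Then $u(t)\to u(s)$ strongly in $V$ as $t\searrow s$ within $\T$. Let $v(t)=T_t^{K(u(s))}u(s)$. Proposition \ref{P:cp} gives $u(s+\cdot)\le v$, and Lemma \ref{L:cpVI} gives the reverse inequality. So $u$ is continuous in $V$ on $[s,\infty)$ and satisfies \eqref{VI} there with $K=K(u(s))$. Letting $s\to0$ along a sequence, we obtain \eqref{VI} with $K=K_u$.

Let $\T_u$ be the set of times at which $u$ is differentiable in $H$ and \eqref{VI} holds. It has full measure. Testing with $u(s)$ gives
\begin{equation}\label{compl}
\la\mu_u(t),u(t)-u(s)\ra=0\quad\text{for }t\in\T_u,\ 0<s<t.
\end{equation}
By \eqref{ac}, $\mu_u^{ac}(t)(u(t)-u(s))=0$ a.e., so $\mu_u^{ac}(t)u_t(t)=0$. Thus $\Delta u-W'(u)=u_t-\mu_u$ is a Jordan decomposition, which is \eqref{jordan}.

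\emph{Step 2: order and injectivity.} The datum $u_0$ is a lower bound of $K_u$ and is the limit of $u(1/n)\in K_u$. So it is the greatest lower bound. Clearly $u\le v$ implies $K_v\subset K_u$. Conversely, let $K_v\subset K_u$ and $h>0$. Then $v(h)\ge u_0$, so
\begin{equation}\label{shift}
\big(u(t)-v(t+h)\big)_+\le\big(u(t)-v(h)\big)_+\to0\quad\text{in $H$ as }t\to0,
\end{equation}
by dominated convergence. Lemma \ref{L:cpVI} gives $u\le v(\cdot+h)$, and hence $u\le v$.

\emph{Step 3: surjectivity.} Let $K$ be an obstacle set and $(w_j)$ a dense sequence in $K$. By Lemmas \ref{L:cpVI} and \ref{L:KO}, the functions $T^K_t(w_1\wedge\dots\wedge w_n)$ decrease with $n$ and are at least $-Y(t)$. So they converge in $H$ to some $u(t)$, for every $t>0$. The continuity of $T^K_t$ gives
\[
u(t+s)=T^K_tu(s),\qquad u(t)\le T^K_tw\quad\text{for all }w\in K.
\]
By the first relation, $u$ solves \eqref{VI} and satisfies \eqref{ei}. By the second with $w=u(s)$, it is non-decreasing. Thus $u$ is a weak solution and $K_u\subset K$.

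Let $w\in K$ and $y=(u-w)_+$. Then $y(t)\le(T^K_tw-w)_+\to0$ in $H$ as $t\to0$. Testing \eqref{VI} with $u\wedge w$, we find
\[
\frac12\ddt\|y\|_2^2+\|\nabla y\|_2^2+\frac14\|y\|_4^4\le\kappa\|y\|_2^2+\|Aw\|_{V^*}\|y\|_V.
\]
Young's inequality gives $\int_0^t(\|\nabla y\|_2^2+\|y\|_4^4)\le Ct$. Hence $y(t_n)$ is bounded in $V$ along some $t_n\to0$, and so tends weakly to $0$. Since $w+y(t_n)\in K(u(t_n))$ and $K_u$ is weakly closed, $w\in K_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} {\rm (i)}]
The datum of a weak solution is the limit of $u(1/n)$, so it lies in $\Vd$. Conversely, if $u_0\in\Vd$, then $K(u_0)$ is the largest obstacle set with greatest lower bound $u_0$. By Theorem \ref{T:ref}, it is the trace of a weak solution $S_tu_0$ of (P), and this solution is the least one.

To find others, fix $w\in K(u_0)$ and a sphere $\Sigma\subset\Omega$. For real $j\ge0$, define the obstacle set
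\[
K_j:=\{v\in K(u_0):v\ge w+j\text{ on $\Sigma$ in the sense of traces}\}.
\]
Let $0\le\chi\in C_c^\infty(\Omega)$ equal $1$ near $\Sigma$. For $v\in K(u_0)$ we have $v+\chi((w-v)_++j)\in K_j$. The support of $\chi$ can be shrunk to the null set $\Sigma$, so the greatest lower bound of $K_j$ is $u_0$. The sets are distinct, because $w+j\chi\in K_j\setminus K_{j'}$ for $j'>j$.

Finally, let $u$ be a weak solution that stays bounded in $V$ as $t\to0$. Then $u(t)\to u_0$ weakly in $V$. So $u_0\in K_u$, which means $K_u=K(u_0)$. For $u_0\in V$, this applies in particular to $T_t^{K(u_0)}u_0$.
\end{proof}

\section{Smoothing estimates and strong solutions}\label{S:sm}

In this section, $u$ is an arbitrary weak solution, $K=K_u$ and $\mu=\mu_u$.

\begin{lemma}\label{L:star}
Let $t\in\T_u$. Suppose that $v\in K$, that $v\le u(s)$ for some $s<t$, and that $Av\le\rho$ for a Radon measure $\rho\ge0$. Then $\mu(t)\le\rho$.
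\end{lemma}

\begin{proof}
Put $y=u(t)-v\ge0$. By \eqref{VI}, $\la\mu(t),y\ra=0$. Moreover $\mu(t)=-\Delta y+Av+G$, where $G=u_t(t)+W'(u(t))-W'(v)$. On $\{y=0\}$, the solution is constant during $[s,t]$, so $G=0$ a.e.~there. Apply Lemma \ref{L:contact}.
\end{proof}

The choice $v=u(s)$, $\rho=\mu(s)$ shows that $\mu$ is non-increasing on $\T_u$. We write $\mu(0+)$ for its setwise limit as $t\searrow0$, which is a Borel measure.

\begin{proposition}[Universal bound]\label{P:ub}
Every weak solution satisfies
\[
0\le u_t\le14\cdot2^{N/2}(\kappa+1/t)^{3/2}\quad\text{a.e.~in }Q.
\]
\end{proposition}

\begin{proof}
For $h>0$ let $z_h=u(\cdot+h)-u\ge0$. Write $u(\cdot+h)^3-u^3=cz_h$, where $c=u(\cdot+h)^2+u(\cdot+h)u+u^2\ge z_h^2/4$. Since $\mu$ is non-increasing,
\[
\partial_tz_h-\Delta z_h+cz_h\le\kappa z_h.
\]
Lemma \ref{L:KO} gives $z_h\le Y$ for every $h>0$. Dropping $cz_h$ and comparing with the heat equation, we also get $z_h(t)\le e^{\kappa(t-s)}\Gamma_{t-s}*z_h(s)$ for $0<s<t$. Here $\Gamma$ is the Gaussian heat kernel, and $z_h$ is extended by zero.

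Let $\tau=\frac14\min\{t,1/\kappa\}$. For $t-2\tau\le s\le t-\tau$ we have $\Gamma_{t-s}\le2^{N/2}\Gamma_{2\tau}$. Furthermore,
\[
\int_{t-2\tau}^{t-\tau}z_h(s)\,\d s=\int_0^hz_\tau(t-2\tau+s)\,\d s\le hY(t/2).
\]
Integration in $s$ therefore yields $\tau z_h(t)\le e^{1/2}2^{N/2}hY(t/2)$. Now use $1/\tau\le4(\kappa+1/t)$, $Y(t/2)=2(\kappa+1/t)^{1/2}$ and $8e^{1/2}<14$, and let $h\to0$.
\end{proof}

\begin{remark}[Optimality of the exponent]
Take $u_0\equiv-\infty$, so that $K(u_0)=V$. Let $\phi_1>0$ be the first eigenfunction with maximum $1$, and put $b(t)=\lambda_1^{1/2}(e^{2\lambda_1t}-1)^{-1/2}$. Since $b'=-\lambda_1b-b^3$, the function $-b\phi_1$ is a supersolution. By Lemma \ref{L:cpVI} and \eqref{shift}, $u(t)=S_tu_0\le-b(t)\phi_1$. As $b(t)\sim(2t)^{-1/2}$ and $u(1)\ge-Y(1)$, the norm $\|u_t(t)\|_\infty$ is not $o(t^{-3/2})$ as $t\to0$.
\end{remark}

\begin{lemma}\label{L:env}
Let $M\ge\kappa^{3/2}$. There is a least $P_M\in K$ such that $m_M:=-\Delta P_M+P_M^3+M\ge0$. It satisfies
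\begin{equation}\label{env}
\la m_M,(P_M-v)_+\ra=0\quad\text{for all }v\in K.
\end{equation}
Moreover, $AP_M$ is a Radon measure and $\sigma_M:=(AP_M)_+\le m_M$.
\end{lemma}

\begin{proof}
Let $P_M$ minimize $\psi(v)+M\int_\Omega v$ over $K$. Then $\la m_M,v-P_M\ra\ge0$ on $K$. This gives $m_M\ge0$ and, with the competitor $P_M\wedge v$, also \eqref{env}. If $v\in K$ and $\psi'(v)\ge-M$, then $\la\psi'(P_M)-\psi'(v),(P_M-v)_+\ra\le0$, so $P_M\le v$.

Testing $m_M\ge0$ with $(-M^{1/3}-P_M)_+$ shows that $P_M\ge-M^{1/3}$. Hence $M+\kappa P_M\ge0$, and $AP_M=m_M-(M+\kappa P_M)\le m_M$.
\end{proof}

For $K=K(u_0)$, these are the measures in \eqref{sigma}.

\begin{proposition}[Identification of the multiplier]\label{P:id}
We have $\mu(t)\le\sigma_{M(t)}$ for $t\in\T_u$, and $\mu(0+)=\sup_M\sigma_M$. If $u(t)=S_tu_0$ with $u_0\in V$, and $Au_0$ is a Radon measure, then $\mu(0+)=(Au_0)_+$.
\end{proposition}

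\begin{proof}
We begin with the last assertion. Lemma \ref{L:star} with $v=u_0$ gives $\mu(0+)\le(Au_0)_+$, so $\mu(0+)$ is a Radon measure. Letting $t\to0$ in $Au(t)\le\mu(t)\le\mu(0+)$ gives $Au_0\le\mu(0+)$. Hence equality holds.

Next let $t\in\T_u$. By Proposition \ref{P:ub} and Lemma \ref{L:KO}, for a.e.~$s<t$ close to $t$,
\[
u_t(s)-\kappa u(s)\le(14\cdot2^{N/2}+2)(\kappa+1/s)^{3/2}\le M(t).
\]
Thus $-\Delta u(s)+u(s)^3\ge-M(t)$, and so $P_{M(t)}\le u(s)$. Lemma \ref{L:star} gives $\mu(t)\le\sigma_{M(t)}$.

It remains to show that $\sigma_M\le\mu(0+)$ for each $M$. Let $v(t)=S_tP_M$. By the first paragraph, $\mu_v(0+)=\sigma_M\le m_M$. Since $K(P_M)\subset K$, we have $y:=v-u\ge0$. Also
\[
y\le(v-P_M)+(P_M-u)_+.
\]
Let $t\in\T_u\cap\T_v$. The functional $\mu_v(t)$ vanishes on the first term by \eqref{VI}. It vanishes on the second by \eqref{env}, because $0\le\mu_v(t)\le m_M$. Hence $\la\mu_v(t),y(t)\ra=0$. Now
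\[
\mu_v=-\Delta y+\mu+\big(y_t+W'(v)-W'(u)\big).
\]
The last term vanishes a.e.~on $\{y(t)=0\}$, since $y\ge0$ at all times. Lemma \ref{L:contact} gives $\mu_v(t)\le\mu(t)$, and we let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} {\rm (ii)--(v)} and Theorem \ref{T:pq} {\rm (i)}]
Part (ii) and the formula in (v) follow from \eqref{jordan}, Lemma \ref{L:KO} and Propositions \ref{P:ub} and \ref{P:id}.

Let $u$ be a strong solution with datum $u_0$. Then $\mu(t)\in L^1_{loc}(\Omega)$ for a.e.~$t$. By \eqref{compl} and \eqref{ac}, letting $s\to0$,
\begin{equation}\label{contact}
u(t)=u_0\quad\text{a.e.~on }\{\mu(t)>0\}.
\end{equation}
Hence $\la\mu(t),w-u(t)\ra=\int_\Omega\mu(t)(w-u(t))\ge0$ for every $w\in K(u_0)$. So $u$ solves \eqref{VI} with $K=K(u_0)$. Lemma \ref{L:cpVI} and \eqref{shift}, applied with $v(t)=S_tu_0$, give $u(t)\le S_tu_0$. Equality follows from minimality. The measure $\sigma[u_0]=\mu(0+)$ is an increasing limit of absolutely continuous measures, so it is absolutely continuous. Monotone convergence gives the identity of norms.

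Conversely, let $\sigma[u_0]$ be absolutely continuous and $u(t)=S_tu_0$. For $s<t$ in $\T_u$ we have $0\le\mu(t)\le\mu(s)\in L^1_{loc}(\Omega)$. Thus $\mu$, and with it $\Delta u$, belongs to $L^1_{loc}(Q)$. This proves (iii) and the rest of (v). Together with Lemma \ref{L:chain}, it also proves Theorem \ref{T:pq} (i).

An $L^2$-solution is strong by Lemma \ref{L:chain}, so necessity and uniqueness in (iv) follow from (iii). For sufficiency, recall that if $v\in V$ and $\psi'(v)\in H$, then $v\in H^2(\Omega)\cap L^6(\Omega)$ and $\|\Delta v\|_2^2+\|v^3\|_2^2\le\|\psi'(v)\|_2^2$. If $u_0\in\Vd\cap H$ and $\sigma[u_0]\in H$, then $\psi'(u)=\mu-u_t+\kappa u$ is locally bounded in $H$ for $t>0$. So $S_tu_0$ is an $L^2$-solution.

If moreover $\|\sigma[u_0]\|_2^2\le r$, then $u(t)\in D_r$ for a.e.~$t$, and hence $u_0\in\overline{D_r}^{L^2}$. Conversely, for $u_0\in\overline{D_r}^{L^2}$, \cite[Theorem 3.2 (i)]{AE} provides an $L^2$-solution with $u(t)\in D_r$ for $t>0$. By (iii), $\|\sigma[u_0]\|_2^2\le r$.
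\end{proof}

\section{Continuous dependence on initial data}\label{S:cd}

The universal bound can take the place of the Sobolev embeddings that restrict the dimension in \cite[Theorem 3.2 (iv), (v)]{AE}. Note that $V=H^1_0(\Omega)$ for $N\le4$.

\begin{theorem}\label{T:cd}
Let $w(t)=S_tu_0-S_tv_0$ and $w_0=u_0-v_0$.
\begin{enumerate}
\item[(i)] If $u_0,v_0\in\overline{D_r}^{L^2}$, then $\|w(t)\|_2^2\le e^{2\kappa t}\big(\|w_0\|_2^2+4t\sqrt r\,\|w_0\|_2\big)$.
\item[(ii)] If $u_0,v_0\in V$ have norm at most $R$, then
\[
\|\nabla w(t)\|_2^2+\|w(t)\|_4^4\le C\|w_0\|_V^2\quad\text{for }0\le t\le T,
\]
where $C$ depends only on $R$, $T$, $\kappa$ and $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u(t)=S_tu_0$ and $v(t)=S_tv_0$. In case (i), \eqref{contact} and the inequalities $u\ge u_0$, $v\ge v_0$ give
\[
(\mu_u-\mu_v,w)\le(\mu_u-\mu_v,w_0)\le2\sqrt r\,\|w_0\|_2.
\]
So $\ddt\|w\|_2^2\le2\kappa\|w\|_2^2+4\sqrt r\,\|w_0\|_2$, and (i) follows.

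For (ii), put $d=\|w_0\|_V$, $y=w-w_0$ and
\[
c=u^2+uv+v^2,\qquad J=\|\nabla w\|_2^2+\int_\Omega cw^2.
\]
The function $J$ is continuous. By monotonicity, $|u|$ and $|v|$ are bounded on $[0,T]$ by $b:=\max\{|u_0|,|v_0|,|u(T)|,|v(T)|\}$. The energy inequality gives $\|b\|_4\le C$, so $\int_\Omega b^2w_0^2\le Cd^2$.

Since $u-y\in K(u_0)$ and $v+y\in K(v_0)$, we have $\la\mu_u-\mu_v,y\ra\le0$. Using $2wy\ge w^2-w_0^2$ and its analogue for gradients, we get $\ddt\|y\|_2^2+J\le3\kappa\|y\|_2^2+Cd^2$. Hence
\begin{equation}\label{avg}
\|y(t)\|_2^2+\int_0^tJ\le Ctd^2.
\end{equation}

By \eqref{compl}, $\la\mu_u-\mu_v,\delta_hw\ra=-\la\mu_u,\delta_hv\ra-\la\mu_v,\delta_hu\ra\le0$. By convexity, this implies
\[
2(w_t-\kappa w,\delta_hw)+\delta_hJ\le\int_\Omega(\delta_hc)\,w(t-h)^2.
\]
We have $|c_t|\le2\sqrt c\,(u_t+v_t)$ and $u_t,v_t\le M(t)$, so we may divide by $h$ and let $h\to0$. With $w^2\le w_0^2+2|w||y|$, we obtain, as distributions,
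\[
J'\le\frac{\kappa^2}2\|w\|_2^2+2\sqrt3\int_\Omega b\,(u_t+v_t)\,w_0^2+8M(t)\sqrt J\,\|y\|_2.
\]
Integrate over $(s,t)$, where $t/2<s<t$. The middle term contributes at most $C\int_\Omega b^2w_0^2$. By \eqref{avg} and $M(t/2)\le Ct^{-3/2}$, the other two contribute at most $Cd^2$. Thus $J(t)\le J(s)+Cd^2$. Averaging over $s$ and using \eqref{avg} gives $J(t)\le Cd^2$. Since $c\ge w^2/4$, this proves (ii).
\end{proof}

\section{Non-uniqueness below the threshold}\label{S:nu}

Assume that $1\le q\le p$ and $1/p+1/q>1$; then $p<\infty$. Set
\[
\Pi:=(0,\infty)^2,\qquad Z[u]:=(u_t,\mu_u),\qquad L\phi:=(\phi_t,\phi_t-\Delta\phi).
\]
Equation \eqref{iAC} says exactly that $Z[u]\in\partial\Pi$. We start from a function with $Z[u]\in\Pi$ and move its values to $\partial\Pi$ by small oscillations. These are supplied by the following lemma, proved in Appendix \ref{S:A}.

\begin{lemma}\label{L:osc}
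There exist $C_0>0$ and a continuous $F:\overline\Pi\to[0,\infty)$, vanishing exactly on $\partial\Pi$, with the following property. For each $z\in\Pi$ there is a compact set $\mathcal C_z\subset\Pi$ such that, for every ball $B\subset\mathbb R^{N+1}$ and every $\vep>0$, some $\phi\in C_c^\infty(B)$ satisfies $|\phi|+|\nabla\phi|<\vep$, $z+L\phi\in\mathcal C_z$ and
\[
\int_BF(z+L\phi)\le\tfrac18F(z)|B|,\qquad\int_B\big(|\phi_t|^p+|\Delta\phi|^q\big)\le C_0F(z)|B|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:pq} {\rm (ii)}]
\emph{Step 1: a strict supersolution.} For $k>\|Au_0\|_\infty$ put
\[
U=u_0+\Theta,\qquad\Theta(t)=k\int_0^te^{\kappa s}e^{s\Delta}1\,\d s.
\]
Then $\Theta_t>0$ and $\Theta_t-\Delta\Theta-\kappa\Theta=k$ in $Q$. Hence $\mu_U=k+Au_0+U^3-u_0^3>0$, and $Z[U]$ takes values in $\Pi$. On each $Q_j:=\Omega\times(j,j+1)$, $j=0,1,\dots$, the functions $U$, $U_t$ and $\Delta U$ are bounded and continuous. Elliptic estimates then give $U\in C([0,\infty);C^1(\overline\Omega))$.

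\emph{Step 2: halving the defect.} Fix $j$. Call $u\in U+C_c^\infty(Q_j)$ admissible if $Z[u]\in\Pi$ on $Q_j$, and put $D(u):=\int_{Q_j}F(Z[u])<\infty$. We claim that for admissible $u$ and $\vep>0$, there is $\phi\in C_c^\infty(Q_j)$ such that $u+\phi$ is admissible, $|\phi|+|\nabla\phi|<\vep$, and
\begin{equation}\label{half}
D(u+\phi)\le\tfrac12D(u),\qquad\int_{Q_j}\big(|\phi_t|^p+|\Delta\phi|^q\big)\le2C_0D(u).
\end{equation}

Let $X\in Q_j$ and $z=Z[u](X)$; note that $z\in\mathcal C_z$. Choose $\delta>0$ such that $\xi\in\mathcal C_z$ and $|\xi'-\xi|\le2\delta$ imply $\xi'\in\Pi$ and $|F(\xi')-F(\xi)|\le F(z)/16$. On every sufficiently small ball $B\Subset Q_j$ centered at $X$, we have $|Z[u]-z|\le\delta$. Take $\phi_B$ from Lemma \ref{L:osc}, so small that also $|W'(u+\phi_B)-W'(u)|\le\delta$. Then $Z[u+\phi_B]$ is within $2\delta$ of $z+L\phi_B$ on $B$, and so lies in $\Pi$. Since $F(Z[u])\ge\frac{15}{16}F(z)$ on $B$,
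\begin{gather*}
\int_BF(Z[u+\phi_B])\le\tfrac3{16}F(z)|B|\le\tfrac15\int_BF(Z[u]),\\
\int_B\big(|\partial_t\phi_B|^p+|\Delta\phi_B|^q\big)\le2C_0\int_BF(Z[u]).
\end{gather*}
By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least three quarters of $D(u)$. The sum of the corresponding $\phi_B$ satisfies \eqref{half}.

\emph{Step 3: the limit.} Iterate Step 2 from $U$, with $\vep=2^{-n}$ at stage $n\ge1$. The series of perturbations, extended by zero, converges uniformly together with its spatial gradient, to a function $\Psi_j$ with $|\Psi_j|\le1$. By \eqref{half}, its time derivative converges in $L^p(\mathbb R^{N+1})$ and its Laplacian in $L^q(\mathbb R^{N+1})$. Along a subsequence, $Z$ of the iterates therefore converges a.e.~to $Z[U+\Psi_j]\in\overline\Pi$. Fatou's lemma gives $F(Z[U+\Psi_j])=0$ a.e.~in $Q_j$.

Thus $u=U+\sum_j\Psi_j$ satisfies \eqref{iAC} a.e., has datum $u_0$, and has the stated regularity. Finally, $|u-U|\le1$, while $\sup_\Omega U(\cdot,1)\to\infty$ as $k\to\infty$. So varying $k$ gives infinitely many solutions.
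\end{proof}

\appendix

\section{Proof of Lemma \ref{L:osc}}\label{S:A}

\subsection{A single oscillation}\label{Ss:one}
Let $z=\theta_1z_1+\theta_2z_2$ be a convex combination in $\mathbb R^2$, with $z_1-z_2$ parallel to $e=(1,1)$ or $e=(0,1)$. We call this a \emph{splitting} of $z$. Let $G\subset\mathbb R^{N+1}$ be bounded and open, and let $\vep>0$. We claim that some $\phi\in C_c^\infty(G)$ has the following properties: $|\phi|+|\nabla\phi|<\vep$; the function $z+L\phi$ stays within $\vep$ of the segment $[z_1,z_2]$; and $z+L\phi=z_i$ on an open set of measure at least $(1-\vep)\theta_i|G|$, for $i=1,2$.

By mollifying a step function, choose a smooth $1$-periodic $\rho$ of mean zero such that $z+\rho e\in[z_1,z_2]$, and $z+\rho e=z_i$ on an interval of length close to $\theta_i$. Let $\chi\in C_c^\infty(G;[0,1])$ equal $1$ on an open set $G'$ of measure close to $|G|$. With $h$ periodic, put
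\begin{alignat*}{3}
\phi&=n^{-1}\chi\,h(nt),&\qquad h'&=\rho,&\qquad&\text{if }e=(1,1),\\
\phi&=-n^{-2}\chi\,h(nx_1),&\qquad h''&=\rho,&\qquad&\text{if }e=(0,1).
\end{alignat*}
Then $|\phi|+|\nabla\phi|=O(1/n)$ and $L\phi=\chi\rho(n\,\cdot)e+O(1/n)$, with no error on $G'$. The claim follows for large $n$.

\subsection{The defect function}
Put $\alpha(R):=\min\{R,R^{q/p}\}$ and $\omega(R):=R^{q-1}/\alpha(R)$. The assumption $1/p+1/q>1$ means that $\gamma:=1+q/p-q>0$. Since $\omega(R)=\max\{R^{q-2},R^{-\gamma}\}$ and $q-2\le-\gamma$,
\[
\omega(\Lambda R)\le\Lambda^{-\gamma}\omega(R)\quad\text{for }\Lambda\ge1.
\]
For $z=(a,m)\in\overline\Pi\setminus\{0\}$ define
\[
R(z):=\max\{\alpha^{-1}(a),m\},\qquad F(z):=am\,\omega(R(z)),
\]
and let $F(0)=0$. As $F\le R^q$, the function $F$ is continuous, and it vanishes exactly on $\partial\Pi$. Let $\ell(\xi):=|\xi_1|^p+|\xi_1-\xi_2|^q$, so that $\ell(L\phi)=|\phi_t|^p+|\Delta\phi|^q$. Fix $\Lambda>2$ with $2\Lambda^{-\gamma}<1/8$.

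We show that at most two successive splittings take any $z=(a,m)\in\Pi$ to points $z_i\in\overline\Pi$ with weights $\theta_i$ such that
\begin{equation}\label{lam}
\sum_i\theta_iF(z_i)<\tfrac18F(z),\qquad\sum_i\theta_i\,\ell(z_i-z)\le(2+\Lambda^q)F(z).
\end{equation}
Write $R=R(z)$.

\emph{Case 1: $a=\alpha(R)$.} Here $m\le R$ and $F(z)=mR^{q-1}$. Split $z$ into $(a,0)$ and $(a,\Lambda R)$, the latter with weight $m/(\Lambda R)$. The first sum in \eqref{lam} equals $am\,\omega(\Lambda R)\le\Lambda^{-\gamma}F(z)$. The second is at most $m^q+m(\Lambda R)^{q-1}\le(1+\Lambda^{q-1})F(z)$.

\emph{Case 2: $a<\alpha(R)$.} Here $R=m$. Put $\beta=\alpha(m)$ and $\theta=a/\beta$. Then $a<\beta\le m$, $\beta^p\le m^q$ and $F(z)=\theta m^q$. Split $z$ along $(1,1)$ into $(0,m-a)$ and $(\beta,m')$, where $m'=m+\beta-a\le2m$. The latter point has weight $\theta$. Split it further into $(\beta,0)$ and $(\beta,\Lambda m)$.

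Only $(\beta,\Lambda m)$ contributes to the first sum, and its weight is $\theta m'/(\Lambda m)$. So this sum equals $am'\omega(\Lambda m)\le2\Lambda^{-\gamma}F(z)$. In the second sum, $(0,m-a)$ contributes at most $a^p=\theta^p\beta^p\le\theta m^q$. The other two points contribute at most $\theta(\beta^p+(\Lambda m)^q)\le(1+\Lambda^q)\theta m^q$. This proves \eqref{lam}.

\subsection{Conclusion}
Contract all the points towards $z$ by a common factor slightly less than $1$. This preserves the directions and weights of the splittings, as well as \eqref{lam}, and it moves all the points into $\Pi$. Let $\mathcal C_z\subset\Pi$ be a compact neighborhood of their convex hull.

Apply \S\ref{Ss:one} in $B$ to the first splitting. In Case 2, apply it again to the second splitting, on the open set where $z+L\phi$ equals the intermediate point, and add the two functions. For small $\vep$, the function $z+L\phi$ takes values in $\mathcal C_z$ and equals $z_i$ on a set of measure at least $(1-\vep)^2\theta_i|B|$. Both $F$ and $\ell(\cdot-z)$ are bounded on $\mathcal C_z$. Hence, for $\vep$ small enough, \eqref{lam} gives Lemma \ref{L:osc} with $C_0=3+\Lambda^q$.\qed

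\end{document}
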